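\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Existence and number of CMC-1 $n$-noids]{Existence and number of CMC-1 $n$-noids\\
in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

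\begin{abstract}
We study complete genus zero surfaces of constant mean curvature one in
hyperbolic $3$-space with $n$ catenoidal ends, prescribing both the conformal
type and the exponents of the ends. For every $n\ge3$ we prove an explicit
formula for the signed number of solutions of the period problem.
The formula does not depend on the conformal type, and needs neither symmetry
nor smallness. For generic data all solutions are immersions, and the formula
is a lower bound for their number. Consequently, the classical necessary
condition on the exponents is sufficient on almost every $n$-punctured sphere,
outside a set of exponents of density zero.
The proof compactifies the space of solutions by flat fronts, which are counted
by Schubert calculus.
\end{abstract}

\maketitle

\section{Introduction}
Let $p_1,\dots,p_n\in\C$ be distinct points, and set
$M^2:=(\C\cup\{\infty\})\setminus\{p_1,\dots,p_n\}$.
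A complete conformal CMC-1 (constant mean curvature one) immersion
$f:M^2\to H^3$ is called an {\it $n$-noid} if its ends are {\it catenoidal},
that is, they are regular and embedded and the Hopf differential has a double
pole at each of them. Near $p_j$ the induced metric is comparable to
$|z-p_j|^{-2-2\mu_j}|dz|^2$ for some $\mu_j>0$, which we call the
{\it exponent} of the end. The existence problem asks for which
$p=(p_j)$ and $\mu=(\mu_j)$ there is an $n$-noid, and how many there are.
By the representation formula of Bryant \cite{Br} (see also \cite{UY1}),
one has to make the monodromy of a linear differential equation unitary.

The case $n=3$ was settled by Umehara and Yamada \cite{UY2} for irreducible
monodromy (see also \cite{BPS}, \cite{Da} and \cite{FKKRUY}). There the
equation is hypergeometric. For $n\ge4$ it has $n-3$ accessory parameters,
and its monodromy is not explicitly known. Examples have been obtained by
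imposing symmetry or reducibility, by deforming minimal surfaces, and by
desingularizing horosphere packings (\cite{RUY1}, \cite{RUY2}, \cite{PP},
\cite{T}). Pirola \cite{Pi} prescribed the monodromy while allowing
additional ends. As far as we know, the literature contains no existence
theorem for $n\ge 4$ with general exponents and prescribed conformal type.
(For minimal surfaces in $\R^3$ with prescribed flux, see \cite{KaUY}.)

Write $\epsilon\cdot\mu=\sum\epsilon_j\mu_j$ for $\epsilon\in\{\pm1\}^n$.
We call $\mu\in(0,\infty)^n$ {\it non-critical} if none of the numbers $\mu_j$
and $(n+\epsilon\cdot\mu)/2$ is an integer, and {\it admissible} if
\[
\sum_{j}|\mu_j-l_j|>1\quad\text{for all }l\in\Z^n\text{ with }
\sum_j l_j\equiv n-1 \pmod 2 .
\]
For non-critical $\mu$, admissibility is a well-known necessary condition
(see Proposition \ref{prop:nec}). We prove that {\it for every $p$ and every
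non-critical $\mu$, the signed number of solutions of the period problem is}
\begin{equation}\label{eq:D}
D(\mu):=\frac12\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\,
R_n\!\left(\left\lfloor\frac{n+\epsilon\cdot\mu}{2}\right\rfloor\right)
\end{equation}
(see Theorem \ref{thm:degree}). Here $R_n$ is the polynomial
\begin{equation}\label{eq:R}
R_n(k):=\sum_{0\le 2i\le n-2}\binom{n-2}{i}\,C_{n-2-i}\,\binom{k-1-i}{n-2-2i},
\end{equation}
and $C_r=\binom{2r}{r}/(r+1)$ is the Catalan number.
A solution may a priori have branch points. We show, however, that
{\it for $(p,\mu)$ in an open set of full measure there are none, and the
number of $n$-noids is finite and at least $|D(\mu)|$}
(see Theorem \ref{thm:main}). Moreover, {\it $D(\mu)\ne0$ for all admissible
$\mu$ outside a set of density zero}, and $D$ is unbounded if $n\ge4$
(see Proposition \ref{prop:poly} and Corollary \ref{cor:density}).

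We do not decide existence when $D(\mu)=0$, and we do not discuss global
embeddedness. Some exception is unavoidable: in the appendix we show that each
four-punctured sphere fails to carry a $4$-noid for an open set of admissible
exponents.

The idea of finding a degree from its jumps is taken from the work of Chen and
Lin \cite{CL} on the singular mean field equation. In our problem the jumps are
caused by flat fronts. CMC-1 surfaces and flat fronts both belong to the linear
Weingarten fronts of Bryant type, studied by G\'alvez, Mart\'\i{}nez and
Mil\'an \cite{GMM2} and by Kokubu and Umehara \cite{KU}. Here the latter appear
as the boundary of the space of the former. We count them in
Section \ref{sec:flat}, derive \eqref{eq:D} in Section \ref{sec:degree}, and
remove branch points in Section \ref{sec:generic}.

\medskip

We always assume $n\ge3$, and use the model
$H^3=\{FF^*\,;\,F\in SL(2,\C)\}$. We write $u\wedge v:=\det(u,v)$ for
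$u,v\in\C^2$. A prime means $d/dz$, and $\Pol_k$ is the space of polynomials
of degree at most $k$. Near $p_j$ we put $\zeta:=z-p_j$.
Surfaces are counted as maps from $M^2$, up to rigid motions.

\section{CMC-1 $n$-noids and their spinor data}\label{sec:data}

Set $P:=\prod_j(z-p_j)$ and $V:=\{T/P\,;\,T\in\Pol_{n-1}\}$.
For $s=S/P\in V^2$, regarded as a column vector, consider the equation
\begin{equation}\label{eq:ode}
v'=Nv,\qquad Nv:=(s\wedge v)\,s .
\end{equation}
The matrix $N$ is traceless and is $O(z^{-2})$, so \eqref{eq:ode} is regular at
$\infty$. We denote by $M_1,\dots,M_n$ the monodromies along standard loops
around $p_1,\dots,p_n$ based at $\infty$. Their product is the identity.
If $s=\xi_j/\zeta+\eta_j+\hat\eta_j\zeta+\cdots$ at $p_j$, then
\begin{equation}\label{eq:Q}
Q:=s\wedge s'=\sum_j\left(\frac{a_j}{(z-p_j)^2}+\frac{q_j}{z-p_j}\right),
\quad a_j=\xi_j\wedge\eta_j,\quad q_j=2\,\xi_j\wedge\hat\eta_j .
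\end{equation}
We use the following form of Bryant's representation, due to Bobenko,
Pavlyukevich and Springborn.

\begin{fact}[{\cite[Sections 3 and 4]{BPS}}]\label{fact:bps}
If $F\in SL(2,\C)$ is a fundamental matrix of \eqref{eq:ode} with monodromy in
$SU(2)$, then $f=FF^*:M^2\to H^3$ is a branched CMC-1 immersion with Hopf
differential $Q\,dz^2$, hyperbolic Gauss map $s_1/s_2$ and metric
$\lambda^2|dz|^2$, where $\lambda:=|F^{-1}s|^2$. Its branch points are the
zeros of $S$, where $\infty$ counts as a zero if $\deg S<n-1$.
Every $n$-noid arises in this way. The surface determines $s$ up to sign, and
rigid motions act by $s\mapsto gs$, $g\in SL(2,\C)$.
\end{fact}

The next lemma is essentially in \cite{BPS} as well.

\begin{lemma}\label{lem:local}
Suppose $\xi_j\ne0$, and write $a_j=b(1-b)$. Then $M_j$ has the eigenvalues
$e^{\pm2\pi ib}$. If $2b\notin\Z$, there is a basis of solutions
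\[
v_+=\zeta^{-b}\bigl(\xi_j+O(\zeta)\bigr),\qquad
v_-=\zeta^{b-1}\bigl(\xi_j+O(\zeta)\bigr),
\]
and $s\wedge v_+=\zeta^{-b}(-b+O(\zeta))$,
$s\wedge v_-=\zeta^{b-1}(b-1+O(\zeta))$. The terms in parentheses are
holomorphic in $\zeta$ and, locally, in $(p,S)$.
\end{lemma}
\begin{proof}
Choose $\xi^*$ with $\xi_j\wedge\xi^*=1$, and put
$v=\alpha\xi_j+\zeta\beta\xi^*$. Then \eqref{eq:ode} becomes
\begin{equation}\label{eq:fuchs}
\zeta\begin{pmatrix}\alpha\\ \beta\end{pmatrix}'
=\left(\begin{pmatrix}-a_j&1\\-a_j^2&a_j-1\end{pmatrix}+O(\zeta)\right)
\begin{pmatrix}\alpha\\ \beta\end{pmatrix}.
\end{equation}
The constant matrix has the eigenvalues $-b$ and $b-1$, and its eigenvectors
have $\alpha\neq0$. The Frobenius method gives $v_\pm$, and $s\wedge v_\pm$ is
read off from \eqref{eq:ode}.
\end{proof}

\begin{definition}
Let $\mu_j>0$ be non-integers, and set $a_j(\mu):=(1-\mu_j^2)/4$.
A {\it branched $n$-noid with data $(p,\mu)$} is a map $f$ as in
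Fact \ref{fact:bps} such that $a_j=a_j(\mu)$ for all $j$.
\end{definition}

By Lemma \ref{lem:local}, $\lambda$ is comparable to $|\zeta|^{-1-\mu_j}$
at $p_j$. If $S$ has no zeros, $f$ is thus an $n$-noid with exponents $\mu$.
The following argument is standard for spherical metrics (cf.\ \cite{MP}).

\begin{proposition}\label{prop:nec}
If $\sum|\mu_j-l_j|<1$ for some $l\in\Z^n$ with $\sum l_j\equiv n-1\pmod2$,
there is no branched $n$-noid with data $(p,\mu)$.
\end{proposition}
\begin{proof}
The eigenvalues of $M_j$ are $-e^{\pm\pi i\mu_j}$. In the unit sphere $SU(2)$,
the distance from $M_j$ to $(-1)^{1+l_j}I$ would be $\pi|\mu_j-l_j|$.
The distance from their product $I$ to $-I$ would then be less than $\pi$.
\end{proof}

Let $X$ be the space of pairs $S$ of linearly independent elements of
$\Pol_{n-1}$, modulo $SL(2,\C)$. It is the affine cone over the Grassmannian
$\Gr(2,n)$ with the vertex removed, a complex manifold of dimension $2n-3$.
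When $p$ is given, we denote its points also by $s$. The Wronskian
\[
W:X\longrightarrow\Pol_{2n-4},\qquad W(S):=S\wedge S'=P^2Q,
\]
is linear in the Pl\"ucker coordinates and does not vanish on $X$. Hence its
fibers are finite.

\begin{proposition}\label{prop:compact}
Let $p$ vary in a compact set and $\mu$ in a bounded set. Then the points of
$X$ which come from branched $n$-noids form a bounded subset of the cone.
\end{proposition}
\begin{proof}
Let $v$ solve \eqref{eq:ode}, and put $y:=s\wedge v$. Then $y'=s'\wedge v$ and
$y''=s''\wedge v-Qy$. Expressing $s''$ by $s$ and $s'$, we get
\[
\mathcal Ly=-Qy,\qquad
\mathcal L:=\partial_z^2-\frac{Q'}{Q}\,\partial_z+\frac{s'\wedge s''}{Q}.
\]
Since $\lambda=|s\wedge v_1|^2+|s\wedge v_2|^2$ for the columns $v_1,v_2$ of
$F$, we also have $\mathcal L\lambda=-Q\lambda$. Note that $\mathcal L$ does
not change when $s$ is multiplied by a constant.

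If the assertion fails, there is a sequence $s^\nu=c_\nu\hat s^\nu$ such that
$|c_\nu|\to\infty$, the data $(p^\nu,\mu^\nu)$ converge, and $\hat s^\nu$
converges to some $\hat s$ with linearly independent components.
The functions
\[
u_\nu:=\log\lambda_\nu+\sum_j(1+\mu_j^\nu)\log|z-p_j^\nu|
\]
extend subharmonically to $\C$, and are at most $A\log|z|+O(1)$ at infinity,
with $A$ independent of $\nu$. Multiply $\lambda_\nu$ by a positive constant so
that $\max_{|z|\le1}u_\nu=0$. Then $u_\nu\le A\log^+|z|$. A subsequence
converges almost everywhere to a subharmonic function which is not identically
$-\infty$ (see \cite[Theorem 4.1.9]{H}).

Take a closed disc which avoids the limits of the $p_j^\nu$ and the zeros of
$\hat Q:=\hat s\wedge\hat s'$. On it, $\lambda_\nu$ converges in $L^1$ to a
function $\lambda_\infty$ which is positive almost everywhere, and the
coefficients of $\mathcal L_\nu$ converge smoothly. Letting $\nu\to\infty$ in
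$c_\nu^{-2}\mathcal L_\nu\lambda_\nu=-\hat Q_\nu\lambda_\nu$, in the sense of
distributions, we obtain $\hat Q\lambda_\infty=0$. This is a contradiction.
\end{proof}

\section{Flat fronts and an explicit formula for their number}\label{sec:flat}

In this section and the next, $p$ is fixed. The solution spaces of
\eqref{eq:ode} form a holomorphic vector bundle $\mathcal E\to X$ of rank two,
on which the $M_j$ act. Its projectivization $P(\mathcal E)$ has dimension
$2n-2$.

Let $b\in\R^n$ satisfy $2b_j\notin\Z$ for all $j$ and $k:=\sum b_j\in\Z$.
We denote by $Z(b)$ the set of $(s,\ell)\in P(\mathcal E)$ such that
$a_j=b_j(1-b_j)$, the line $\ell$ is invariant under the monodromy, and $\ell$
is spanned near each $p_j$ by the solution $\zeta^{-b_j}(\xi_j+O(\zeta))$.
Near a point of $Z(b)$, let $c_j(s)$ be the root of $c(1-c)=a_j(s)$ close to
$b_j$, and let $y_j$ be the holomorphic section of
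$\Hom(\ell,\mathcal E/\ell)$ induced by $M_j$. Where
$y_1=\dots=y_{n-1}=0$, the line $\ell$ is also invariant under $M_n$, and the
product of the eigenvalues $e^{-2\pi ic_j}$ is one, so that
\begin{equation}\label{eq:sum}
c_1+\dots+c_n=k .
\end{equation}
Thus $Z(b)$ is given by the $2n-2$ equations
\begin{equation}\label{eq:Z}
y_j=0,\qquad c_j(s)=b_j\qquad(j=1,\dots,n-1),
\end{equation}
and we regard it as the complex space defined by them.

\begin{remark}
If $v$ spans $\ell$, the matrix $E=\bigl(v,\ s/(v\wedge s)\bigr)\in SL(2,\C)$
has diagonal unitary monodromy, and $E^{-1}dE$ is off-diagonal. So $EE^*$ is a
flat front away from the zeros of $s\wedge v$, and its two hyperbolic Gauss
maps are the directions of $s$ and of $v$ (cf.\ \cite{GMM1}, \cite{KUY}).
\end{remark}

We write $\nabla g(k):=g(k)-g(k-1)$, and define the odd polynomial
\[
T(k):=\sum_{r=0}^{n-2}\binom{n-2}{r}\,C_r\,\binom{k+r}{2r+1}.
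\]
Let $T_+(k):=T(k)$ for $k\ge1$, and $T_+(k):=0$ for $k\le0$.

\begin{theorem}\label{thm:flat}
The space $Z(b)$ is finite, and the number of its points, counted with
multiplicity, is $m(k):=\nabla^nT_+(k)$.
\end{theorem}
\begin{proof}
To keep track of multiplicities, we allow all data to have coefficients in a
local Artinian $\C$-algebra. The word `nonzero' then means nonzero modulo the
maximal ideal. The correspondences below are natural in the algebra, and so
are isomorphisms of complex spaces.

{\it Step 1.} Put $\phi:=\prod(z-p_j)^{b_j}$ and $LU:=U'-(\phi'/\phi)U$.
Let $\tilde Z(b)$ be the space of pairs $(s,U)$, with $s$ as above and
$U\in(\Pol_k)^2$ nonzero, such that
\begin{equation}\label{eq:U}
LU=(s\wedge U)\,s,
\end{equation}
taken modulo $SL(2,\C)$ and the scaling of $U$. Equation \eqref{eq:U} says that
$v=U/\phi$ solves \eqref{eq:ode}. Since $b_j\notin\Z$, the point $p_j$ is
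singular for \eqref{eq:ode}, so $\xi_j$ is nonzero. Moreover $v$ is an
eigenvector of $M_j$ with the constant eigenvalue $e^{-2\pi ib_j}$, and the two
eigenvalues differ by a unit. By Lemma \ref{lem:local}, $v$ is a multiple of
$\zeta^{-(b_j-d_j)}(\xi_j+O(\zeta))$ for an integer $d_j\ge0$.
Conversely, if $v$ spans the line of a point of $Z(b-d)$ with all $d_j\ge0$,
then $\phi v$ is entire and is $O(z^k)$. Hence
\begin{equation}\label{eq:union}
\tilde Z(b)=\bigsqcup_{d_1,\dots,d_n\ge0}Z(b-d).
\end{equation}

{\it Step 2.} Comparing double poles in \eqref{eq:U} gives
$\xi_j\wedge U(p_j)=0$. So $w:=s\wedge U$ lies in $\Pol_{k-1}$. It is nonzero
because $L$ is injective on polynomials. In particular, $\tilde Z(b)$ is empty
for $k\le0$.

Let $k\ge1$. Since $\phi'/\phi=k/z+O(z^{-2})$, the operator $L$ maps $\Pol_k$
into $\mathcal T:=P^{-1}\Pol_{k+n-2}$, and the image has codimension $n-2$.
Choose a linear map $\pi:\mathcal T\to\C^{n-2}$ whose kernel is this image,
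and a left inverse $J:\mathcal T\to\Pol_k$ of $L$. Let $\Pi$ denote the
polynomial part of a rational function, and $\mathcal S$ the tautological
bundle of $\Gr(2,V)$. The formula
\[
\Psi(w,s):=\Bigl(\pi(ws_1),\ \pi(ws_2),\
\Pi\bigl(s_1J(ws_2)-s_2J(ws_1)\bigr)\bmod w\Bigr)
\]
defines a holomorphic section, over $P(\Pol_{k-1})\times\Gr(2,V)$, of the bundle
\begin{equation}\label{eq:bundle}
\bigl(\mathcal S^*\otimes\mathcal O(1)\bigr)^{\oplus(n-2)}\oplus
\bigl(TP(\Pol_{k-1})\otimes\det\mathcal S^*\bigr).
\end{equation}
Its rank equals the dimension of the base.

A point of $\tilde Z(b)$ gives a zero of $\Psi$. Conversely, at a zero of
$\Psi$, the pair $U:=J(ws)$ satisfies $LU=ws$. Taking residues gives
$-b_jU(p_j)=w(p_j)\xi_j$, so $s\wedge U$ is a polynomial. Therefore
$s\wedge U=\kappa w$ for a scalar $\kappa$. If $\kappa$ vanished (over $\C$),
then $U$ would be a nonzero rational multiple of $s$, and $LU=ws$ would force
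$s\wedge s'=0$. Thus $\kappa$ is a unit. A change of the basis $s$ multiplies
$\kappa$ by its determinant, so the condition $\kappa=1$ determines $s$ modulo
$SL(2,\C)$. This identifies $\tilde Z(b)$ with the zero space of $\Psi$.

{\it Step 3.} In particular $\tilde Z(b)$ is compact. Its image in the affine
cone is therefore finite. Also $s$ determines $U$ up to scale, since $M_1$ has
distinct eigenvalues. So $\tilde Z(b)$ is finite, and its length is the Euler
number of \eqref{eq:bundle}. With $h=c_1(\mathcal O(1))$,
$x=c_1(\mathcal S^*)$ and $e=c_2(\mathcal S^*)$, the Euler class is
\[
\bigl(h(h+x)+e\bigr)^{n-2}\ \frac{(h+x)^k-h^k}{x}.
\]
The coefficient of $h^{k-1}$ in it is
\[
\sum_{r=0}^{n-2}\binom{n-2}{r}\binom{k+r}{2r+1}x^{2r}e^{n-2-r}.
\]
The class $e^{n-2-r}$ is dual to $\Gr(2,r+2)\subset\Gr(2,n)$, whose degree is
$C_r$. Hence $\tilde Z(b)$ has length $T_+(k)$ for every $k$. The assertion
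follows from \eqref{eq:union} by inclusion and exclusion.
\end{proof}

\begin{corollary}\label{cor:jump}
For every $k\in\Z$, we have $m(k)-(-1)^nm(n-k)=\nabla R_n(k)$.
\end{corollary}
\begin{proof}
Since $T$ is odd, $T(k)=T_+(k)-T_+(-k)$. Applying $\nabla^n$ to the right-hand
side gives $m(k)-(-1)^nm(n-k)$. On the other hand, $\nabla^{n-1}T=R_n$ by
Pascal's rule, with $r=n-2-i$.
\end{proof}

\section{The signed number of $n$-noids}\label{sec:degree}

\subsection{The period problem as the vanishing of a section}
Fix an auxiliary Hermitian metric on $\mathcal E$. Let $\mathcal W\to X$ be
the bundle of traceless Hermitian endomorphisms of $\mathcal E$. It has rank
three, and is oriented since $U(2)$ is connected. Let $\mathcal H\to X$ be the
bundle of Hermitian endomorphisms $H\ge0$ of trace one. This is an oriented
manifold of dimension $4n-3$ whose fibers are closed balls. Its boundary
consists of the orthogonal projections onto lines, and is identified with
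$P(\mathcal E)$.

Let $\Phi_j$ be the traceless part of $M_jHM_j^*-H$. Over $\mathcal H$,
consider the section
\[
\Phi^\mu:=\bigl(\Phi_1,\dots,\Phi_{n-1};\
\operatorname{Re}a_1-a_1(\mu),\dots,\operatorname{Re}a_n-a_n(\mu)\bigr)
\]
of $\mathcal W^{\oplus(n-1)}\oplus\R^n$, an oriented bundle of rank $4n-3$.
We also set
\[
b^\epsilon_j(\mu):=\frac{1+\epsilon_j\mu_j}{2},\qquad
k_\epsilon(\mu):=\sum_jb^\epsilon_j(\mu)=\frac{n+\epsilon\cdot\mu}{2}.
\]

\begin{lemma}\label{lem:zeros}
Suppose that no $\mu_j$ is an integer. The interior zeros of $\Phi^\mu$
correspond bijectively to the branched $n$-noids with data $(p,\mu)$.
The boundary zeros form the disjoint union of the sets $Z(b^\epsilon(\mu))$
over those $\epsilon$ for which $k_\epsilon(\mu)\in\Z$.
\end{lemma}
\begin{proof}
If $\Phi_j=0$, then $M_jHM_j^*=H+tI$ for some real $t$. The matrices $H$ and
$H+tI$ are non-negative and have the same determinant, so $t=0$. Thus $H$ is
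invariant under all the $M_j$, including $M_n$. Their eigenvalues then have
modulus one, and Lemma \ref{lem:local} shows that $a_j$ is real, hence equal to
$a_j(\mu)$. If $H>0$, it is proportional to $v_1v_1^*+v_2v_2^*$ for a basis
with $v_1\wedge v_2=1$, unique up to $SU(2)$, and this basis is a fundamental
matrix with unitary monodromy. If $H$ has rank one, its image is an invariant
line, spanned at each $p_j$ by $v_+$ or $v_-$. This choice defines $\epsilon$,
and $k_\epsilon\in\Z$ because the product of the eigenvalues is one.
The converse statements are clear.
\end{proof}

Let $\mu$ be non-critical. Then $\Phi^\mu$ has no boundary zeros. Its zero set
is compact, by Proposition \ref{prop:compact} and because $a_j(\mu)\ne0$ keeps
it away from the vertex of the cone. So its total index $\deg(p,\mu)\in\Z$ is
defined. This is the {\it signed number} of branched $n$-noids.

\subsection{Wall-crossing}

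\begin{theorem}\label{thm:degree}
With a suitable choice of orientation, $\deg(p,\mu)=D(\mu)$ for every $p$ and
every non-critical $\mu$. In particular, if $D(\mu)\ne0$, then every
$n$-punctured sphere carries a branched $n$-noid with exponents $\mu$.
\end{theorem}
\begin{proof}
The open unit cube with integer vertices which contains $\mu$ has a vertex $l$
with $\sum l_j\equiv n-1\pmod 2$. Take $\mu^0$ in this cube with
$\sum|\mu^0_j-l_j|<1$. It is non-critical, and $\deg(p,\mu^0)=0$ by
Proposition \ref{prop:nec}. Also $D(\mu^0)=0$. Indeed,
$\lfloor k_\epsilon(\mu^0)\rfloor=(n-1+\epsilon\cdot l)/2$, and the alternating
sum in \eqref{eq:D} annihilates polynomials in $\epsilon$ of degree less
than $n$.

Let $\mu^t$ $(0\le t\le1)$ be the segment from $\mu^0$ to $\mu$. The affine
functions $k_\epsilon(t):=k_\epsilon(\mu^t)$ take integer values at finitely
many times, and there $\dot k_\epsilon\ne0$. The sections $\Phi^{\mu^t}$ form a
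section over $\mathcal H\times[0,1]$. Its zero set is compact by
Proposition \ref{prop:compact}, Theorem \ref{thm:flat} and
Lemma \ref{lem:zeros}. Its total index on the boundary is therefore zero.
Hence, up to a fixed sign, $\deg(p,\mu)$ is the sum of the indices of its zeros
on $P(\mathcal E)\times(0,1)$.

Consider such a zero, lying in $Z(b^\epsilon(\mu^{t_0}))\times\{t_0\}$.
Put $k:=k_\epsilon(t_0)$, and near this point set
\[
d_j:=c_j(s)-b_j^\epsilon(\mu^t),\qquad \tau:=k_\epsilon(t)-k .
\]
Take a unitary frame $(u,u^\perp)$ with $u\in\ell$, and write
$M_ju=\theta_ju+y_ju^\perp$. This $y_j$ differs from the one in \eqref{eq:Z} by
a nonvanishing complex factor. The frame trivializes $\mathcal W$, with an
orientation independent of the frame, and
\[
\Phi_j=\bigl(y_j\bar\theta_j,\ |\theta_j|^2-|y_j|^2-1\bigr)\in\C\times\R .
\]
We join the section by a straight homotopy to the map in which, for $j<n$,
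the second entry of $\Phi_j$ is replaced by $\operatorname{Im}d_j$ and
$\operatorname{Re}a_j-a_j(\mu^t)$ by $-\epsilon_j\operatorname{Re}d_j$, while
$\operatorname{Re}a_n-a_n(\mu^t)$ is replaced by $\epsilon_n\tau$.

This homotopy creates no zeros near our point. In fact, at a zero we first
have $y_j=0$ for $j<n$. Then
$|\theta_j|^2-1=e^{4\pi\operatorname{Im}d_j}-1$ has the sign of
$\operatorname{Im}d_j$, so $d_j$ is real. Then
\[
a_j-a_j(\mu^t)=d_j\bigl(1-c_j-b^\epsilon_j(\mu^t)\bigr)
\]
has the sign of $-\epsilon_jd_j$, so $d_j=0$ for $j<n$. Finally
\eqref{eq:sum} gives $d_n=-\tau$, so $a_n-a_n(\mu^t)$ has the sign of
$\epsilon_n\tau$, and $\tau=0$. Thus $t=t_0$ and \eqref{eq:Z} holds.

Since $\tau$ depends only on $t$, and the equations \eqref{eq:Z} are
holomorphic, the index of the zero is
\[
\pm\,\epsilon_1\cdots\epsilon_n\,\sgn(\dot k_\epsilon)\times
\bigl(\text{its multiplicity in }Z(b^\epsilon(\mu^{t_0}))\bigr),
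\]
where the sign $\pm$ depends only on $n$ and on the orientations. Choosing the
latter suitably, we obtain from Theorem \ref{thm:flat}
\[
\deg(p,\mu)=\sum_{(\epsilon,t)\,:\,k_\epsilon(t)\in\Z}
\epsilon_1\cdots\epsilon_n\,\sgn(\dot k_\epsilon)\,m\bigl(k_\epsilon(t)\bigr).
\]
Now $k_{-\epsilon}=n-k_\epsilon$. Averaging the terms for $\epsilon$ and
$-\epsilon$ and using Corollary \ref{cor:jump}, we may replace $m$ by
$\frac12\nabla R_n$. The sum then consists exactly of the jumps of $D(\mu^t)$,
and equals $D(\mu)-D(\mu^0)=D(\mu)$.
\end{proof}

\section{Absence of branch points and existence of $n$-noids}\label{sec:generic}

\subsection{Variations which preserve the monodromy}
Let $\mathcal C\subset\C^n$ be the space of all $p$. We write a tangent vector
of $\mathcal C\times X$ as $(\delta p,\delta s)$, where $\delta s$ is the
variation of $s=S/P$ at fixed $z$, taken modulo $\mathfrak{sl}(2,\C)\,s$.
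For $u,w\in\C^2$, let $u\odot w$ be the traceless matrix
$v\mapsto(u\wedge v)w+(w\wedge v)u$. This is the symmetric product under the
identification $\operatorname{Sym}^2\C^2=\mathfrak{sl}(2,\C)$, and
$2N=s\odot s$.

Suppose all $a_j\ne0$. Let $\mathcal K=\mathcal K(p,s)$ be the space of pairs
$(\delta p,r)$, where $r$ is a $\C^2$-valued rational function which is
$O(1/z)$ at infinity, has poles only at the $p_j$, and satisfies
\begin{equation}\label{eq:r}
r+\delta p_j\,s'=\gamma_j\,(\xi_j/\zeta-\eta_j)+O(\zeta)\qquad\text{at }p_j
\end{equation}
for some $\gamma_j\in\C$. Then $s\odot r$ has no residues, so it has a rational
traceless primitive $A_r$. At $p_j$ we have
$A_r=-\delta p_jN-\gamma_j\,\xi_j\odot\xi_j/\zeta+O(1)$, and hence
$A_rs\in V^2$. We thus get a linear map
\[
\iota:\mathcal K\longrightarrow T(\mathcal C\times X),\qquad
\iota(\delta p,r):=(\delta p,\ r+A_rs).
\]
For any variation $\tilde\delta s\in V^2$ with $p$ fixed, the residue theorem
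for $r\wedge\tilde\delta s\,dz$ and \eqref{eq:Q} give
\begin{equation}\label{eq:res}
\sum_j\Bigl(\gamma_j\,\tilde\delta a_j+\tfrac12\,\delta p_j\,
\tilde\delta q_j\Bigr)=0 .
\end{equation}
This is a form of the familiar duality between punctures and accessory
parameters (cf.\ \cite{TZ}).

\begin{lemma}\label{lem:iso}
Let $(p,s)$ come from a branched $n$-noid with non-critical exponents. If the
traces of all monodromy matrices are stationary in the direction
$(\delta p,\delta s)$, then $(\delta p,\delta s)\in\iota(\mathcal K)$.
\end{lemma}
\begin{proof}
The monodromy is irreducible, since no $k_\epsilon$ is an integer. So it spans
the matrix algebra, and the traces determine all linear relations among its
elements. The variation of the monodromy is therefore induced by a derivation
of the matrix algebra, which is inner. Hence we can vary a fundamental matrix
$F$ so that its monodromy is constant to first order. Then
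$A:=\delta F\,F^{-1}$ is single-valued and holomorphic on $M^2$. Put
\[
r:=\delta s-As=F\,\delta(F^{-1}s).
\]
Differentiating \eqref{eq:ode}, we get $A'=\delta N-[A,N]=s\odot r$.

At $p_j$ the exponent $b$ is stationary. After a constant change of basis, the
columns of $F$ agree to first order with multiples of $v_+$ and $v_-$, and the
entries of $F^{-1}s$ with multiples of $s\wedge v_-$ and $s\wedge v_+$.
The variation at fixed $\zeta$ is $\delta+\delta p_j\,\partial_z$, and
$F(F^{-1}s)'=s'$. So Lemma \ref{lem:local} shows that
\[
r+\delta p_j\,s'=r_{-1}/\zeta+r_0+O(\zeta)
\]
for some vectors $r_{-1},r_0$. Since $s\odot r=A'$ and $s\odot s'=N'$ have no
residue, $\xi_j\odot r_0+\eta_j\odot r_{-1}=0$. As $\xi_j,\eta_j$ is a basis,
this is \eqref{eq:r}.
\end{proof}

Since $W$ has finite fibers, we can divide $X$ into finitely many smooth
irreducible locally closed subvarieties $Y$, invariant under scaling, on each
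of which $W$ is an immersion. We may also require that on each $Y$ either $S$
has no zeros, or $S$ has a zero of constant order whose position is locally
holomorphic on $Y$. In the second case we call $Y$ {\it branched}.

Let $\Omega\subset\mathcal C\times X$ be the set where all $a_j\neq 0$ and
$a=(a_j)$ is a submersion with $p$ fixed. Let $Y$ have codimension $e$ in $X$,
and set
\[
B_Y:=\bigl\{(p,s)\in\Omega\cap(\mathcal C\times Y)\,;\
\dim\mathcal K=3+e,\ \ \iota(\mathcal K)\subset T(\mathcal C\times Y)\bigr\}.
\]
This set is constructible, being defined by algebraic rank conditions.

\begin{lemma}\label{lem:strata}
On $\Omega\cap(\mathcal C\times Y)$ we have $\dim\mathcal K\le3+e$.
If $B_Y$ has an interior point in $\mathcal C\times Y$, then $Y$ is not
branched and $e=0$.
\end{lemma}
\begin{proof}
On $\Omega$, if $\delta p=0$ then all $\gamma_j=0$ by \eqref{eq:res}, and so
$r=0$. Thus $\mathcal K$ injects into $\C^n$. By \eqref{eq:res} again, its
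image annihilates the vectors $\tilde\delta q$ of all variations with
$\tilde\delta a=0$. These form a space of dimension $\rank dW-n$, by
\eqref{eq:Q}. Hence
\begin{equation}\label{eq:rank}
\dim\mathcal K\le 2n-\rank dW\le 2n-\dim Y=3+e .
\end{equation}

Suppose that $Y$ is branched. After a M\"obius transformation, $S$ has a zero
of order $m\ge1$ at a finite point. There $W(S)$ vanishes to order at least
$2m$, so its variations along $Y$ vanish to order at least $2m-1$. But a
suitable constant variation $\delta S$ gives $\delta W=\delta S\wedge S'$ of
order exactly $m-1$. So $\rank dW>\dim Y$, and $B_Y$ is empty by
\eqref{eq:rank}.

Now suppose that $Y$ is not branched and $B_Y$ has an interior point. Then
$B_Y$ contains points $(p,s)$ and $(p,cs)$ with $c^2\ne1$. For
$(\delta p,r)\in\mathcal K(p,s)$, we have $(\delta p,cr)\in\mathcal K(p,cs)$,
and the corresponding primitive is $c^2A_r$. As $Y$ is invariant under
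scaling, both $(\delta p,r+A_rs)$ and $(\delta p,r+c^2A_rs)$ are tangent to
$\mathcal C\times Y$ at $(p,s)$. So $A_rs$ is tangent to $Y$. The variation of
$Q$ in this direction is
\[
(\operatorname{trace}A_r)\,Q+s\wedge(s\odot r)s=0 .
\]
Since $W$ is an immersion on $Y$, we can choose the constant of integration so
that $A_rs=0$. Then $A_r=\psi N$ for a rational function $\psi$, and
$r=\psi s'+\psi's/2$. Now $A_r$ is holomorphic on $M^2$ with at most double
poles, while $N\,dz$ has no zeros and has double poles at the $p_j$.
Therefore $\psi\in\Pol_2$. Since $r$ determines $\delta p$, we conclude that
$\dim\mathcal K\le3$, that is, $e=0$.
\end{proof}

\subsection{Existence and number of $n$-noids}

\begin{theorem}\label{thm:main}
There is an open subset of full measure in $\mathcal C\times(0,\infty)^n$,
consisting of data $(p,\mu)$ with $\mu$ non-critical, on which the following
hold:
\begin{enumerate}
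\item[(1)] every branched $n$-noid with data $(p,\mu)$ is an immersion;
\item[(2)] the number of $n$-noids with data $(p,\mu)$ is finite, is at least
$|D(\mu)|$, and is congruent to $D(\mu)$ modulo $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Divide each $\mathcal C\times Y$ into finitely many smooth irreducible locally
closed subvarieties $Y'$, each contained in $B_Y$ or disjoint from it.
The branched $n$-noids with arbitrary $p$ and non-critical exponents form a
real analytic set $\Sigma$ of triples consisting of $p$, $s$ and an invariant
positive Hermitian tensor up to scale. It is a countable union of real
analytic manifolds, each of which lies over a single $Y'$. By Sard's theorem,
almost every $(p,\mu)$ is a regular value of the data map on all these
manifolds. Fix such a value and a solution over it, lying over
$Y'\subset\mathcal C\times Y$. Let $e$ be the codimension of $Y$ in $X$, and
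$e'$ that of $Y'$ in $\mathcal C\times Y$.

The image of the complex linear map $(\delta p,\delta a)$ on $TY'$ contains
$\C^n\oplus\R^n$. So this map is onto, $(p,s)\in\Omega$, and its kernel has
dimension $n-3-e-e'$. There is also a real subspace $\Lambda\subset TY'$,
consisting of vectors tangent to families of solutions, on which $\delta a=0$
and $\delta p:\Lambda\to\C^n$ is an isomorphism. Put
$K:=\Lambda\cap i\Lambda$. The complex space $\Lambda+i\Lambda$ has dimension
$2n-\dim K$. The kernel of $\delta p$ on it has dimension $n-\dim K$, and lies
in the kernel of $(\delta p,\delta a)$. Hence
\[
\dim K\ge3+e+e' .
\]
The differentials of the traces of the monodromy are complex linear and are
real on $\Lambda$. So they vanish on $K$, and $K\subset\iota(\mathcal K)$ by
Lemma \ref{lem:iso}. The first part of Lemma \ref{lem:strata} now gives $e'=0$
and $\iota(\mathcal K)=K$, with $\dim\mathcal K=3+e$. Thus $(p,s)\in B_Y$, and
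$B_Y$ contains the open set $Y'$. By the second part of the lemma, the
solution has no branch points and $e=0$.

It follows from Lemma \ref{lem:iso} that the differential of the monodromy
map, from $\mathcal C\times X$ to the $SL(2,\C)$-character variety of $M^2$,
has a kernel of dimension at most $3$. The two spaces have dimensions $3n-3$
and $3n-6$, so this map is a submersion. Every variation of
$M_1,\dots,M_{n-1}$ is thus realized up to conjugation, and the effect of a
conjugation on the $\Phi_j$ is realized by varying $H$. Consequently
$(\Phi_1,\dots,\Phi_{n-1})$ is transverse to zero when $p$ is allowed to vary,
and $\Sigma$ is a manifold of dimension $3n$ near our solution. The data map
is a submersion on it, hence a local diffeomorphism. This means that our
solution is a nondegenerate zero of $\Phi^\mu$ with $p$ fixed.

So for almost every $(p,\mu)$, all zeros of $\Phi^\mu$ are unbranched and
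nondegenerate. This is an open condition, by Proposition \ref{prop:compact}
and the absence of boundary zeros. The zero set is compact and each zero has
index $\pm1$, so (2) follows from Theorem \ref{thm:degree}.
\end{proof}

It remains to see how often $D(\mu)$ is nonzero. Admissibility and
non-criticality are unchanged when even integers are added to the exponents.

\begin{proposition}\label{prop:poly}
Let $\mu$ be admissible and non-critical. Then $D(\mu+2m)$ is a polynomial in
$m\in\Z_{\ge0}^n$ of degree exactly $n-3$.
\end{proposition}
\begin{proof}
Write $\lfloor k_\epsilon(\mu)\rfloor=(n-1)/2+g(\epsilon)$. Then
$g(-\epsilon)=-g(\epsilon)$ and $|\epsilon\cdot\mu-2g(\epsilon)|<1$.
Replacing $\mu$ by $\mu+2m$ adds $\epsilon\cdot m$ to $g$. The polynomial $R_n$
has degree $n-2$, and the alternating sum annihilates $(\epsilon\cdot m)^i$ for
$i<n$. So $D(\mu+2m)$ has degree at most $n-3$, and its part of degree $n-3$ is
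a positive multiple of
\[
\sum_\epsilon\epsilon_1\cdots\epsilon_n\,g(\epsilon)\,(\epsilon\cdot m)^{n-3}.
\]
Here the coefficient of $m_1^{i_1}\cdots m_n^{i_n}$ is a positive multiple of
$\sum_\epsilon g(\epsilon)\prod_{j\in J}\epsilon_j$, where $J$ is the set of
$j$ with $i_j$ even. Every set $J$ of odd cardinality at least $3$ occurs.

Suppose that all these sums vanish. As $g$ is odd, its Fourier expansion on
$\{\pm1\}^n$ reduces to $g(\epsilon)=\epsilon\cdot l/2$ for some $l\in\R^n$.
Since $(n-1)/2+g$ takes integer values, $l\in\Z^n$ and
$\sum l_j\equiv n-1\pmod2$. Then $|\epsilon\cdot(\mu-l)|<1$ for all
$\epsilon$, which contradicts admissibility.
\end{proof}

\begin{corollary}\label{cor:density}
Let $L$ be a positive integer. The admissible $\mu\in(0,2L)^n$ which are
realized by $n$-noids on almost every $n$-punctured sphere make up a proportion
at least $1-(n-3)/L$, in volume, of all admissible $\mu\in(0,2L)^n$.
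Moreover, for $n\ge4$ there are open sets of data $(p,\mu)$ with arbitrarily
many $n$-noids.
\end{corollary}
\begin{proof}
A nonzero polynomial of degree $n-3$ vanishes at no more than $(n-3)L^{n-1}$
points of $\{0,\dots,L-1\}^n$, and is unbounded on $\Z^n_{\ge0}$ if $n\ge4$.
Apply this to $D(\mu+2m)$ for each admissible non-critical $\mu\in(0,2)^n$.
The assertions follow from Theorem \ref{thm:main} and Fubini's theorem.
\end{proof}

\begin{remark}
For $n=3$, the $a_j$ determine the point of $X$, and $D=\pm1$ for admissible
$\mu$. The solution is branched exactly when $Q\,dz^2$ has a double zero.
This agrees with the classification in \cite{UY2}.
For $n=5$ we have $R_5(k)=5\binom{k-1}{3}+6(k-2)$. If all exponents are close
to $t$, then $D=6$, $-24$ and $-13$ for $t$ in $(1/5,1/3)$, $(1/3,3/5)$ and
$(3/5,1)$, respectively.
\end{remark}

\appendix

\section{Four ends with small exponents}

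For $n=4$, small exponents are admissible as soon as each is less than the sum
of the others, and \eqref{eq:D} gives $D=0$ for them. The following shows that
admissibility alone does not guarantee existence in a given conformal type.

\begin{proposition}
For each four-punctured sphere there is $\delta>0$ such that it carries no
branched $4$-noid with all exponents less than $\delta$.
\end{proposition}
\begin{proof}
Otherwise, by Proposition \ref{prop:compact}, a sequence of solutions with
$\mu\to0$ converges to some $s\in X$ with all $a_j=1/4$. In unitary bases their
monodromies $M_j$ tend to $-I$. So every commutator in the monodromy group of
$s$ has trace $2$, and this group is reducible (see \cite[Section 1.2]{CS}).
Let $v\ne0$ be a solution with $M_jv=-v$ for all $j$. By \eqref{eq:fuchs}, it
is a multiple of $\zeta^{-1/2}(\xi_j+O(\zeta))$ at $p_j$. Hence
$U:=P^{1/2}v$ lies in $(\Pol_2)^2$, does not vanish at any $p_j$, and satisfies
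\[
U'-\frac{P'}{2P}\,U=ws,\qquad w:=s\wedge U\in\Pol_1\setminus\{0\}.
\]
In particular $U\wedge U'=-w^2$. After a M\"obius transformation, we may assume
that $w$ is a multiple of $z$. Writing $U=U_0+U_1z+U_2z^2$, we get
$U_0\wedge U_1=U_0\wedge U_2=0$ and $U_1\wedge U_2\ne0$. Thus $U_0=0$, so $0$
is not one of the $p_j$. The displayed equation at $z=0$ then gives $U_1=0$,
a contradiction.
\end{proof}

\end{document}
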